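\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[A short proof of the fusion procedure]
{A short proof of the fusion procedure for the Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaev and Molev obtained the primitive idempotents of the Brauer algebra
$\Bc_n(\om)$ as regularized values of one rational function. We give a
short proof of their theorem, exponents and constants included, by
factorizing both sides of the recursion for the partial sums of a
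Jucys--Murphy element.
\end{abstract}

\maketitle

\section{Introduction}

The fusion procedure for the symmetric group $\Sym_n$ recovers the
diagonal matrix units of Young's seminormal form from the function
\begin{equation}\label{phi}
\prod_{1\leqslant i<j\leqslant n}R_{ij},\qquad
R_{ij}=1-\frac{s_{ij}}{u_i-u_j}.
\end{equation}
Here $s_{ij}$ is a transposition, and products over pairs $(i,j)$ are
ordered lexicographically throughout the paper. The construction is due
to Jucys~\cite{J} and Cherednik~\cite{Ch}, and a complete proof can be
found in Nazarov~\cite{N2}. Molev~\cite{M} showed that the variables may
be set equal to the contents of a standard tableau one after another.

For the Brauer algebra $\Bc_n(\om)$ of \cite{B}, standard tableaux give
way to updown tableaux, and \eqref{phi} to the function
\begin{equation}\label{psi}
\Psi_n=\prod_{1\leqslant i<j\leqslant n}Q_{ij}
\prod_{1\leqslant i<j\leqslant n}R_{ij},\qquad
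Q_{ij}=1-\frac{e_{ij}}{u_i+u_j},
\end{equation}
of Nazarov~\cite{N3}; the notation is explained in Sec.~\ref{sec:bra}.
Let $T$ be an updown tableau with contents $c_1,\dots,c_n$. Isaev and
Molev \cite[Theorem~3.4]{IM} proved that if $\Psi_n$ is multiplied by
explicit powers $(u_r-c_r)^{p_r}$, then the substitutions
$u_1=c_1,\dots,u_n=c_n$ can be made in turn, and they produce the
primitive idempotent $E_T$ times an explicit constant $f(T)$.

The main work in \cite{IM} is Lemma~3.6, which computes the action on an
idempotent of the $2n-2$ factors containing $u_n$. Its proof inverts all
these factors, passes to a more general statement in a larger Brauer
algebra, and runs a second induction over tableaux, at each step of which
a triple product is expanded and recombined. The same fusion function
was later obtained by Isaev, Molev and Ogievetsky~\cite{IMO2} as a limit
of one for the Birman--Murakami--Wenzl algebra. Related procedures are
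given in \cite{BO,Cu,IMO1,JKLMZ}.

We show that this calculation can be dispensed with. When the
Jucys--Murphy factor $u_n-x_n$ is moved across the $Q$'s, it turns them
into $R$'s:
\begin{equation}\label{idea}
E_T\,(u_n-x_n)\,Q_{n-1,n}\cdots Q_{1n}
=E_T\,R_{n,n-1}\cdots R_{n1}\,(u_n-x_1),
\end{equation}
provided that $u_r=c_r$ for $r<n$. Up to scalars, the new factors cancel
the factors $R_{rn}$ of $\Psi_n$. Each step of \eqref{idea} is the
defining relation between two consecutive partial sums of $x_n$, with a
factor taken out of either side; see \eqref{step}. Thus the proof of the
central lemma reduces to one line. It needs no inverse of a $Q_{ij}$, no
larger algebra and no expansion of a triple product.

The frame of the argument comes from \cite{M} and \cite{IM}: the
induction on $n$, the regrouping of $\Psi_n$ by the Yang--Baxter
equation, and the final evaluation. We prove these steps in full. The
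partial sums and their relations \eqref{yrel} also occur in
\cite{IM,IMO1}. The closest precedents for \eqref{step} are the induction
steps in \cite[Lemma~2.3]{IMO1} and \cite[Lemma~1]{IMO2}, of which it may
be viewed as a degenerate form. Those identities involve three-term
$R$-matrices, are quadratic in the Jucys--Murphy elements, and are
checked by multiplying out. Modulo the $e_{ij}$, relation \eqref{step}
is the step used in \cite{M}. The only representation theory we quote is
the pair of standard properties \eqref{idem} of the idempotents, which
is also the starting point of \cite{IM}.

\section{The Brauer algebra and its idempotents}
\label{sec:bra}

Let $\om$ be an indeterminate and put $h=(\om-1)/2$. The algebra
$\Bc_n(\om)$ has a basis over $\CC(\om)$ formed by the perfect matchings
of two rows of $n$ dots. Matchings are multiplied by stacking, and each
closed loop is replaced by a factor $\om$. Adjoining a vertical edge on
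the right embeds $\Bc_{n-1}(\om)$ in $\Bc_n(\om)$.

For $i\ne j$, the matching $s_{ij}=s_{ji}$ joins dot $i$ of each row to
dot $j$ of the other row, while $e_{ij}=e_{ji}$ joins dots $i$ and $j$
within each row. All their other edges are vertical. Two such elements
commute if they have no index in common, and conjugation by $s_{ij}$
interchanges the indices $i$ and $j$. For distinct $i,j,k$, stacking
gives
\begin{equation}\label{rel}
s_{ij}^2=1,\qquad s_{ij}e_{ij}=e_{ij},\qquad e_{ij}^2=\om\, e_{ij},\qquad
e_{ik}e_{jk}=s_{ij}e_{jk}.
\end{equation}
The \emph{Jucys--Murphy elements} of Nazarov~\cite{N1} and Leduc and
Ram~\cite{LR} are
\[
x_r=h+\sum_{i<r}(s_{ir}-e_{ir})\in\Bc_r(\om),\qquad r=1,\dots,n.
\]

An \emph{updown tableau} is a sequence $T=(\La_1,\dots,\La_n)$ of Young
diagrams in which every $\La_r$ differs from $\La_{r-1}$ by a single box,
with $\La_0=\varnothing$. If this box lies in row $i$ and column $j$,
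then its \emph{diagonal} is $k_r=j-i$. The \emph{content} $c_r=c_r(T)$ is
$h+k_r$ if the box is added and $-h-k_r$ if it is removed. In particular,
$c_1=h=x_1$.

We write $U\to T$ if $U=(\La_1,\dots,\La_{n-1})$. For a fixed $U$, the
tableaux $S$ with $U\to S$ have distinct last contents $c_n(S)$. Indeed,
the addable boxes of a diagram lie on distinct diagonals, so do the
removable ones, and $\om$ is an indeterminate. Starting from $1$ for the
empty tableau, define
\[
E_T=E_U\prod_{U\to S,\ S\ne T}\frac{x_n-c_n(S)}{c_n(T)-c_n(S)}.
\]
By the seminormal theory of the Brauer algebra \cite{LR,N1} (see also
\cite{Ma}), these elements form a complete system of orthogonal primitive
idempotents of $\Bc_n(\om)$, and
\begin{equation}\label{idem}
E_T\,x_r=c_r(T)\,E_T\quad(1\leqslant r\leqslant n),\qquad\qquad
E_U=\sum_{U\to S}E_S.
\end{equation}

\section{The fusion procedure}

We first recall the exponents and constants of \cite{IM}. Let
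$U\to T=(\La_1,\dots,\La_n)$. For an integer $k$, let $d_k$ and $d'_k$
count the steps of $U$ at which a box on the diagonal $k$ is added and
removed, respectively. Put
\[
g_k=\delta_{k0}+d_{k-1}+d_{k+1}-2d_k,\qquad
g'_k=d'_{k-1}+d'_{k+1}-2d'_k.
\]
If the last step of $T$ adds a box, set
\begin{equation}\label{add}
p_n=1-g_{k_n},\qquad
\vp(U,T)=\prod_{k\ne k_n}(k_n-k)^{g_k}\prod_k(k_n+k+\om-1)^{g'_k}.
\end{equation}
If it removes a box, set
\begin{equation}\label{rem}
p_n=1-g'_{k_n},\qquad
\vp(U,T)=\prod_{k\ne k_n}(k-k_n)^{g'_k}\prod_k(1-\om-k_n-k)^{g_k}.
\end{equation}
The \emph{exponents} of $T$ are the exponents $p_1,\dots,p_{n-1}$ of $U$
followed by $p_n$. The nonzero constant $f(T)$ is $f(U)\,\vp(U,T)$, where
$f=1$ for the empty tableau.

\begin{example}
For $T=((1))$ we get $p_1=0$ and $f(T)=1$. For $T=((1),\varnothing)$ we
have $g_{\pm1}=1$ and $g_0=-1$, so that $p_2=1$ and
$f(T)=\om(2-\om)/(\om-1)$. In this case $E_T=e_{12}/\om$, and
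\[
(u_2+h)\,\Psi_2\big|_{u_1=h}\big|_{u_2=-h}
=-e_{12}\Big(1-\frac{s_{12}}{\om-1}\Big)=f(T)\,E_T.
\]
\end{example}

An evaluation $u_r=c_r$ is called well-defined if the function to which
it is applied has no pole there, the remaining variables being treated as
indeterminates.

\begin{thm}[Isaev and Molev]\label{thm:fus}
Let $T=(\La_1,\dots,\La_n)$ be any updown tableau. Then
\[
(u_1-c_1)^{p_1}\cdots(u_n-c_n)^{p_n}\,
\Psi_n\big|_{u_1=c_1}\big|_{u_2=c_2}\cdots\big|_{u_n=c_n}=f(T)\,E_T,
\]
and each of the evaluations on the left is well-defined.
\end{thm}

\begin{proof}
The case $n=1$ reads $1=1$. Let $n\geqslant2$ and $U\to T$, and assume
the theorem for $U$. We use two lemmas. The first is the regrouping of
\cite[Lemma~3.5]{IM}.

\begin{lem}\label{lem:ybe}
We have $\Psi_n=\Psi_{n-1}A$, where
$A=Q_{n-1,n}\cdots Q_{1n}\,R_{1n}\cdots R_{n-1,n}$.
\end{lem}

\begin{proof}
For $i<j<n$ there is the Yang--Baxter relation
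\begin{equation}\label{ybe}
Q_{in}Q_{jn}R_{ij}=R_{ij}Q_{jn}Q_{in}.
\end{equation}
To check it, put $v=u_i+u_n$, $w=u_j+u_n$, $X=(v-e_{in})(w-e_{jn})$ and
$Y=(w-e_{jn})(v-e_{in})$. Then \eqref{ybe} says that
$Xs_{ij}-s_{ij}Y=(v-w)(X-Y)$. Both sides equal
$(v-w)\,s_{ij}(e_{jn}-e_{in})$: the first by moving $s_{ij}$ to the left
of $X$, and the second by \eqref{rel}.

Factors without a common index commute, so
\[
\Psi_n=\prod_{i<j<n}Q_{ij}\cdot\big(Q_{1n}\cdots Q_{n-1,n}\big)\cdot
\prod_{i<j<n}R_{ij}\cdot R_{1n}\cdots R_{n-1,n}.
\]
Move the $R_{ij}$ with $j<n$ to the left through the bracket, using
\eqref{ybe}. The passage of $R_{12},\dots,R_{1,n-1}$ takes $Q_{1n}$ to
the last place, that of $R_{23},\dots,R_{2,n-1}$ takes $Q_{2n}$ to the
place before it, and so on until the bracket is reversed.
\end{proof}

From now on we put $u_r=c_r$ for $r<n$ and $u_n=u$ in the factors with
index $n$, so that
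\[
Q_{rn}=1-\frac{e_{rn}}{u+c_r},\qquad
R_{rn}=1+\frac{s_{rn}}{u-c_r},\qquad
R_{nr}=1-\frac{s_{rn}}{u-c_r}.
\]
Denote the resulting value of $A$ by $A(u)$. Each product $R_{nr}R_{rn}$
is a scalar, and we set
\[
\rho(u)=(u-h)\prod_{r<n}R_{nr}R_{rn}
=(u-h)\prod_{r<n}\frac{(u-c_r-1)(u-c_r+1)}{(u-c_r)^2}.
\]

\begin{lem}\label{lem:key}
If $U\to S$, then $E_S\,(u-x_n)\,A(u)=\rho(u)\,E_S$.
\end{lem}

\begin{proof}
The partial sums $y_r=h+\sum_{i<r}(s_{in}-e_{in})$ run from $y_1=h$ to
$y_n=x_n$. For $r<n$ they satisfy
\begin{equation}\label{yrel}
y_{r+1}\,e_{rn}=-x_r\,e_{rn},\qquad s_{rn}\,y_r=x_r\,s_{rn}.
\end{equation}
The second relation is an interchange of indices. The first holds term by
term, since \eqref{rel} gives $(h+s_{rn}-e_{rn})\,e_{rn}=-h\,e_{rn}$ and
$(s_{in}-e_{in})\,e_{rn}=(e_{ir}-s_{ir})\,e_{rn}$ for $i<r$.

Let $F$ be any element with $Fx_r=c_rF$. By \eqref{yrel}, we have
$F(u-y_{r+1})\,e_{rn}=(u+c_r)Fe_{rn}$ and
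$Fs_{rn}(u-y_r)=(u-c_r)Fs_{rn}$. Hence
\begin{equation}\label{step}
F(u-y_{r+1})\,Q_{rn}=F(u-y_{r+1}-e_{rn})
=F(u-y_r-s_{rn})=FR_{nr}\,(u-y_r),
\end{equation}
where the middle equality is the definition of the partial sums.

Since $x_r$ commutes with $s_{jn}$ for $r<j<n$, we may take
$F=E_SR_{n,n-1}\cdots R_{n,r+1}$, which means $F=E_S$ for $r=n-1$.
Applying \eqref{step} for $r=n-1,\dots,1$ in turn gives
\[
E_S\,(u-x_n)\,Q_{n-1,n}\cdots Q_{1n}=E_S\,R_{n,n-1}\cdots R_{n1}\,(u-h).
\]
It remains to multiply on the right by $R_{1n}\cdots R_{n-1,n}$.
\end{proof}

We return to the theorem. The denominators of $A$ are $u_n\pm u_r$, so
$A$ has no pole at any of the first $n-1$ evaluations. By
Lemma~\ref{lem:ybe} and the induction hypothesis, these evaluations are
well-defined for the function in the theorem, and they yield
$f(U)\,(u-c_n)^{p_n}E_U\,A(u)$. By \eqref{idem} and Lemma~\ref{lem:key},
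this equals
\begin{equation}\label{last}
f(U)\cdot(u-c_n)^{p_n-1}\rho(u)\cdot
\sum_{U\to S}\frac{u-c_n}{u-c_n(S)}\,E_S.
\end{equation}
As the $c_n(S)$ are distinct, the sum is regular at $u=c_n$ with value
$E_T$. Collecting equal linear factors of $\rho(u)$, we get
\[
\rho(u)=\prod_k(u-h-k)^{g_k}\prod_k(u+h+k)^{g'_k}.
\]
Since $c_n=\pm(h+k_n)$ and $2h=\om-1$, the definitions \eqref{add} and
\eqref{rem} say exactly that the leading term of $\rho(u)$ at $u=c_n$ is
$\vp(U,T)\,(u-c_n)^{1-p_n}$. Therefore \eqref{last} is regular at
$u=c_n$, and its value is $f(U)\,\vp(U,T)\,E_T=f(T)\,E_T$.
\end{proof}

\begin{remark}
Identity \eqref{idea} has a form which involves no tableaux. The element
$y_{r+1}$ is conjugate to $x_{r+1}$ by a permutation fixing $1,\dots,r$.
Since the Jucys--Murphy elements commute, $y_{r+1}$ commutes with $x_r$.
Hence \eqref{yrel} gives \eqref{step} with $F=1$, provided that the
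scalars $(u\pm c_r)^{-1}$ are replaced by the left factors
$(u\pm x_r)^{-1}$. Consequently,
\[
(u-x_n)\prod_{r=n-1,\dots,1}\Big(1-\frac{1}{u+x_r}\,e_{rn}\Big)
=(u-x_1)\prod_{r=n-1,\dots,1}\Big(1-\frac{1}{u-x_r}\,s_{rn}\Big),
\]
with the factors in the order shown. Multiplying on the left by $E_T$
returns \eqref{idea}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B}
R.~Brauer, \emph{On algebras which are connected with the semisimple
continuous groups}, Ann. of Math. \textbf{38} (1937), 857--872.

\bibitem{BO}
D.~V.~Bulgakova and O.~Ogievetsky, \emph{Fusion procedure for the walled
Brauer algebra}, arXiv:1911.10537.

\bibitem{Ch}
I.~V.~Cherednik, \emph{On special bases of irreducible finite-dimensional
representations of the degenerate affine Hecke algebra}, Funct. Anal.
Appl. \textbf{20} (1986), no.~1.

\bibitem{Cu}
W.~Cui, \emph{Fusion procedure for cyclotomic BMW algebras},
arXiv:1608.08098.

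\bibitem{IM}
A.~P.~Isaev and A.~I.~Molev, \emph{Fusion procedure for the Brauer
algebra}, St. Petersburg Math. J. \textbf{22} (2011), 437--446;
arXiv:0812.4113 (statements are numbered as in the preprint).

\bibitem{IMO1}
A.~P.~Isaev, A.~I.~Molev and O.~V.~Ogievetsky, \emph{A new fusion
procedure for the Brauer algebra and evaluation homomorphisms},
arXiv:1101.1336.

\bibitem{IMO2}
A.~P.~Isaev, A.~I.~Molev and O.~V.~Ogievetsky, \emph{Idempotents for
Birman--Murakami--Wenzl algebras and reflection equation},
arXiv:1111.2502.

\bibitem{JKLMZ}
N.~Jing, I.~Kashuba, M.~Liu, A.~Molev and J.~Zhang, \emph{Fusion
procedure for the Hecke--Clifford superalgebra}, arXiv:2611.39520.

\bibitem{J}
A.~Jucys, \emph{On the Young operators of the symmetric group}, Lietuvos
Fizikos Rinkinys \textbf{6} (1966), 163--180.

\bibitem{LR}
R.~Leduc and A.~Ram, \emph{A ribbon Hopf algebra approach to the
irreducible representations of centralizer algebras: the Brauer,
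Birman--Wenzl, and type A Iwahori--Hecke algebras}, Adv. Math.
\textbf{125} (1997), 1--94.

\bibitem{Ma}
A.~Mathas, \emph{Seminormal forms and Gram determinants for cellular
algebras}, J. Reine Angew. Math. \textbf{619} (2008), 141--173.

\bibitem{M}
A.~I.~Molev, \emph{On the fusion procedure for the symmetric group}, Rep.
Math. Phys. \textbf{61} (2008), 181--188; arXiv:math/0612207.

\bibitem{N1}
M.~Nazarov, \emph{Young's orthogonal form for Brauer's centralizer
algebra}, J. Algebra \textbf{182} (1996), 664--693.

\bibitem{N2}
M.~Nazarov, \emph{Yangians and Capelli identities}, in: Kirillov's
Seminar on Representation Theory, Amer. Math. Soc. Transl. \textbf{181}
(1998), 139--163.

\bibitem{N3}
M.~Nazarov, \emph{Representations of twisted Yangians associated with
skew Young diagrams}, Selecta Math. (N.S.) \textbf{10} (2004), 71--129.

\end{thebibliography}

\end{document}
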